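\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\m{{\mathfrak m}}
\def\X{{\mathfrak X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

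\title{On singular homological reduction of Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carvalho attached a homotopy Poisson algebra to the reduction of a Poisson manifold by a $\g$-action and an equivariant map $J: M\to\h^*$, assuming that $0$ is a regular value and that the action on $J^{-1}(0)$ is free and proper. We obtain such a model, unique up to equivalence, for any reducible Poisson structure under a single assumption: the locus where the action is not locally free has depth at least three. The map $J$ is arbitrary, its Koszul complex being extended to a Tate resolution when necessary. The number three is optimal, even for compact groups. For proper abelian actions on a regular level set, existence requires no freeness at all.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The BFV formalism replaces a reduced phase space by a complex equipped with brackets. For hamiltonian actions, this complex is the differential graded Poisson algebra of Kostant-Sternberg \cite{KS}, which Stasheff \cite{Stasheff} extended to first class constraints. When the gauge symmetries are not generated by the constraints, Lyakhovich-Sharapov \cite{LS} found that one gets a homotopy Poisson algebra instead, that is, a graded commutative algebra with an $L_\infty$-structure whose brackets are multiderivations.

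We work in the setting of Cattaneo-Zambon \cite{CZ}. The data are a Poisson manifold $(M,\pi)$, a Lie algebra action $\psi:\g\to\X(M)$, which need not preserve $\pi$, and an equivariant map $J:M\to\h^*$, where $\h$ is a $\g$-module. Write $C\coloneqq J^{-1}(0)$, let $\cD$ be the distribution spanned by $\psi(\g)$ along $C$, and let $\cR$ be the algebra of functions on $M$ with invariant restriction to $C$. Following \cite{Carvalho}, we call $(\psi,J)$
\begin{itemize}
\item \emph{regular}, when $J$ is a submersion along $C$ and the action on $C$ comes from a free and proper action of a connected Lie group $G$;
\item \emph{compatible} with $\pi$, when $\cR$ is a Poisson subalgebra and $\pi^\sharp(\Ann TC)\subset\cD$.
\end{itemize}
Under these two assumptions, Carvalho \cite[Thm.~1.1]{Carvalho} proved that
$$\cK_{\g,\h}\coloneqq C^\infty(M)\otimes\textstyle\bigwedge^\bullet\g^*\otimes\bigwedge^\bullet\h,$$
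with the sum $\partial$ of the Koszul and Chevalley-Eilenberg differentials, carries a homotopy Poisson structure whose zeroth cohomology is the Poisson algebra $C^\infty(C/G)$. The construction of \cite{LS} also assumes regular constraints and independent gauge generators.

One would like to remove regularity, since a homological model is most useful when the quotient is singular. This has been done for special kinds of data: for hamiltonian actions and coisotropic ideals (\cite{Herbig, ML, Sheshko}; see \cite{BC} for Courant algebroids), for polynomial Poisson ideals with $\g=0$ by Herbig-Herden-Seaton \cite{HHS}, and for quasi-Poisson manifolds with $\h=0$ by Merkulov \cite{Merkulov}, where the bivector is invariant and its Jacobiator comes from the Cartan trivector. In this note we determine how far regularity can be relaxed for general data.

Let $I\subset C^\infty(M)$ be the ideal generated by the components of $J$, and let $\cJ\subset\X^\bullet(M)$ be the ideal generated by $I$ and $\psi(\g)$. A bivector is \emph{reducible} if it normalizes $\cJ$, and \emph{weak Poisson} if its Schouten square lies in $\cJ$. Reducibility is the form of compatibility used in the proofs of \cite{Carvalho}, and it makes sense for arbitrary data. A reducible weak Poisson bivector induces a Poisson bracket on
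$$P_{red}\coloneqq(C^\infty(M)/I)^\g .$$
We measure the failure of freeness by the \emph{depth} of $(\psi,J)$ (Definition \ref{def: depth}). For analytic data with $C$ a complete intersection, the depth is at least $d$ whenever the points with nonzero isotropy algebra have codimension at least $d$ in the complexification of $C$. Locally free actions have infinite depth. Finally, we let $\cK\coloneqq\cK_{\g,\h}$ if the Koszul complex of $J$ is acyclic, and otherwise we adjoin Tate generators to $\h$ ($\S$\ref{subsection: Tate}).

\begin{theorem}\label{thm: main}
Let $\psi:\g\to\X(M)$ be any Lie algebra action and $J:M\to\h^*$ any equivariant map, and let $\pi$ be a reducible Poisson structure. If $(\psi,J)$ has depth at least three, then $\pi$ extends to a homotopy Poisson structure on $\cK$ with differential $\partial$, and $(H^0_\partial(\cK),\{\cdot,\cdot\}_2)$ is the reduced Poisson algebra $P_{red}$. The extension is unique up to gauge equivalence. If the depth is at least four, the same holds for every reducible weak Poisson structure.
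\end{theorem}

Thus the level set may be singular, and the action need not be proper, complete or locally free. The theorem of \cite{Carvalho} is a special case (Corollary \ref{cor: compatible}). It is natural to expect that the remaining hypothesis can be removed too. Our second result shows that this is false, and that both numerical bounds are optimal.

\begin{theorem}\label{thm: sharp}\leavevmode
\begin{enumerate}[(a)]
\item There are an action of $G=U(2)\times S^1$ of depth two, with $\h=0$ and free outside a subset of codimension two, and a reducible Poisson structure, such that no homotopy Poisson structure on $(\cK_{\g,0},\partial)$ induces the reduced bracket on $H^0_\partial=C^\infty(M)^G$.
\item In depth three, a reducible weak Poisson structure may have no extension to $\cK$.
\item In depth two, a reducible Poisson structure may have inequivalent extensions.
\item If the Koszul complex of $J$ is not acyclic, $\cK$ cannot in general be replaced by $\cK_{\g,\h}$, even for $\g=0$.
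\end{enumerate}
\end{theorem}

The group in (a) has to be nonabelian: for abelian groups the word ``free'' can simply be deleted from Carvalho's theorem.

\begin{theorem}\label{thm: abelian}
Let $\g$ be abelian. Assume that $0$ is a regular value of $J$, that the action on $C$ comes from a proper action of a connected Lie group $G$, and that $(\psi,J)$ is compatible with the Poisson structure $\pi$. Then $(\cK_{\g,\h},\partial)$ carries a homotopy Poisson structure inducing the reduced bracket on $H^0_\partial=C^\infty(C)^G$.
\end{theorem}

As in \cite{LS, Carvalho}, we obtain the brackets from a solution of a master equation in a BFV algebra of degree one. Those papers solve it using the acyclicity of a Koszul complex built from both $J$ and $\psi$, which is not available in the presence of isotropy. We use instead that all the obstructions have degree three, whatever their arity, and that exactness in low degrees is governed by depth. When $\pi$ is Poisson, the obstructions can be kept in the ideal of the ghosts, and this gains one more degree. The idea of solving an infinite sequence of integrability conditions by division in codimension three is that of Malgrange's Frobenius theorem with singularities (\cite{M1, M2}; see Remark \ref{rem: Malgrange}). Theorem \ref{thm: abelian} is proved by passing to a Lie algebroid on which the depth becomes four. For Theorem \ref{thm: sharp}(a), we show that a homotopy Poisson structure would force the centre of $U(2)$ to have a formal moment map, and we arrange the reduced bracket so that there is none.

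The note is structured as follows. In $\S$\ref{section: data}, we introduce singular reduction data and their depth. In $\S$\ref{section: BFV}, we set up the degree one BFV algebra and study its cohomology in low degrees. In $\S$\ref{section: homotopy}, we prove Theorems \ref{thm: main} and \ref{thm: abelian}. The examples proving Theorem \ref{thm: sharp} are given in $\S$\ref{section: obstructions}.

\section{Singular reduction data}\label{section: data}

In this section, we define the reduced Poisson algebra, the depth and the complex $\cK$ of an arbitrary pair $(\psi,J)$. Throughout, $\g$ and $\h$ are finite dimensional, and $\psi_i$ denotes the image under $\psi$ of the $i$th element of a fixed basis of $\g$.

\subsection{The reduced Poisson algebra}
We write $\{\cdot,\cdot\}$ for the Schouten bracket on $\X^\bullet(M)$. Since $\psi$ is an action and $J^*:\h\to C^\infty(M)$ is a map of $\g$-modules, we have $\{\cJ,\cJ\}\subset\cJ$. Hence, for $N(\cJ)\coloneqq\{P:\{P,\cJ\}\subset\cJ\}$, the quotient $N(\cJ)/\cJ$ is a Gerstenhaber algebra, with degree zero part $P_{red}$. A reducible weak Poisson bivector $\pi$ defines a self-commuting element of degree two in this quotient. Therefore
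\begin{equation}\label{eq: reduced bracket}
\{\overline f,\overline g\}_{red}\coloneqq\overline{\pi(df,dg)}
\end{equation}
is a Poisson bracket on $P_{red}$. If $0$ is a regular value, then $I$ is the vanishing ideal of $C$ and $P_{red}=\cR/I=C^\infty(C)^\g$. In that case \eqref{eq: reduced bracket} is also a Poisson bracket for any compatible Poisson structure, because $I$ is then a Poisson ideal of $\cR$.

\subsection{Depth}
Let $\Psi\coloneqq\psi_1\wedge\dots\wedge\psi_{\dim\g}$. It vanishes exactly at the points with nonzero isotropy algebra. For $x\in M$, let $\cO_x$ be the ring of smooth germs at $x$ modulo the components of $J$, and let $\Delta_x\subset\cO_x$ be the ideal generated by the coefficients of $\Psi$.

\begin{definition}\label{def: depth}
The pair $(\psi,J)$ has \emph{depth at least $d$} if, for every $x\in C$ with $\Psi(x)=0$, the ideal $\Delta_x$ contains an $\cO_x$-regular sequence of length $d$.
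\end{definition}

\begin{remark}\label{rem: analytic}
Suppose that $\psi$ and $J$ are real analytic in a chart around $x$, and that the components of $J$ form a regular sequence of analytic germs. Then the condition holds at $x$ if $\{J=\Psi=0\}$ has codimension at least $d$ in the complexified germ $\{J=0\}$. Indeed, the analytic counterpart of $\cO_x$ is Cohen-Macaulay, so the required sequence exists there. It stays regular in $\cO_x$ because smooth germs are flat over analytic germs (\cite[Ch.~VI]{M0}).

For instance, take $\h=0$. The scalar action of $S^1$ on $\bC^k$ has depth at least $2k$, and the diagonal action of $SO(3)$ on $(\bR^3)^k$ has depth at least $2k-2$. So Theorem \ref{thm: main} applies to these non-free actions for $k\geq2$ and $k\geq3$, respectively.
\end{remark}

\subsection{Resolving the constraints}\label{subsection: Tate}
Fix a graded $\g$-module $U=\bigoplus_{r\geq1}U^{-r}$ with $U^{-1}=\h$, and an equivariant $C^\infty(M)$-linear differential $\delta$ on the algebra
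$$T\coloneqq C^\infty(M)\otimes\Sym(U),$$
such that $\delta|_\h=J^*$ and $T\to C^\infty(M)/I$ is a quasi-isomorphism. If the Koszul complex of $J$ is acyclic, for example if $0$ is a regular value, we take $U=\h[1]$. In general, Tate's construction (\cite{Tate}) provides such a $U$, possibly of infinite dimension: having chosen the generators of degrees $-1,\dots,-r$, let $U^{-r-1}$ be a copy of the $\g$-module of all cycles of degree $-r$.

Let $\cK\coloneqq\bigwedge^\bullet\g^*\otimes T$ be the Chevalley-Eilenberg complex of $T$, with total differential $\partial$. The filtration by powers of $\g^*$ is finite, so $H^\bullet_\partial(\cK)=H^\bullet(\g,C^\infty(M)/I)$. In particular,
\begin{equation}\label{eq: H0}
H^0_\partial(\cK)=P_{red},
\end{equation}
a cocycle being sent to the class of its component in $C^\infty(M)$.

\section{The degree one BFV algebra of singular data}\label{section: BFV}

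In this section, we describe the algebra of multivector fields on $\cK$, which for $U=\h[1]$ is the degree one BFV algebra of \cite{Carvalho}. We then show what remains of its acyclicity properties in finite depth.

\subsection{The algebra and its BRST charge}
Let $\{c^i\}$ be the dual basis of $\g^*$, and let $\{\eta_\alpha\}$ be a basis of $U$ with $\eta_\alpha\in U^{-r_\alpha}$. Introduce momenta $b_i$ and $\gamma^\alpha$ conjugate to $c^i$ and $\eta_\alpha$. We use three gradings:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $\X^p(M)$ & $b_i$ & $\eta_\alpha$ & $c^i$ & $\gamma^\alpha$\\ \hline
degree & $p$ & $0$ & $-r_\alpha$ & $1$ & $r_\alpha+1$\\
weight & $p$ & $1$ & $0$ & $0$ & $1$\\
ghost number & $0$ & $0$ & $0$ & $1$ & $r_\alpha$\\ \hline
\end{tabular}
\end{center}
Degrees are written as superscripts and weights as subscripts. The $c^i$ and $\gamma^\alpha$ are called \emph{ghosts}. The other generators span the algebra
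$$\cB\coloneqq\X^\bullet(M)\otimes\Sym(\g)\otimes\Sym(U),\qquad \Sym(\g)=\bR[b_i].$$
Let $\cA^n_k$ be the space of formal sums $\sum_m m\,a_m$ of degree $n$ and weight $k$, where $m$ runs over the monomials in the ghosts and $a_m\in\cB$. If $U$ is finite dimensional, these sums are finite. The Schouten bracket and the pairings of conjugate variables define, by the usual formula, a Poisson bracket on $\cA\coloneqq\bigoplus\cA^n_k$ of degree $-1$ and weight $-1$. Each coefficient of a product or a bracket is a finite sum, since a monomial has finitely many factorizations and each $a_m$ involves finitely many $\eta_\alpha$.

We have $\cA_0=\cK$, and $\cA_1$ acts faithfully on $\cK$ by derivations. The differential $\partial$ is given by the \emph{BRST charge}
$$Q=\sum\pm c^i\psi_i+\sum\pm\gamma^\alpha\,\delta\eta_\alpha+Q'\in\cA^2_1,$$
where $Q'$ consists of terms $ccb$ and $c\gamma\eta$ whose coefficients are the structure constants of $\g$ and $U$. From $\partial^2=0$ we get $\{Q,Q\}=0$. So $D\coloneqq\{Q,\cdot\}$ is a differential on each $\cA_k$.

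Let $\cF^p\subset\cA$ consist of the sums involving only monomials of ghost number at least $p$. The ghosts Poisson commute with each other and with $\X^\bullet(M)$. Hence
\begin{equation}\label{eq: ghost ideal}
\{\cF^1,\cF^1\}\subset\cF^1,\qquad\{\X^\bullet(M),\cF^1\}\subset\cF^1.
\end{equation}
Extend $\delta$ to a derivation of $\cB$ by $\delta b_i=\psi_i$ and $\delta\X^\bullet(M)=0$. With a suitable choice of sign for $b_i$, the operator $D$ agrees with $\delta$ on $\cB$ modulo $\cF^1$. Moreover, $D$ strictly raises the ghost number of each ghost, because $\delta\eta_\beta$ can involve $\eta_\alpha$ only if $r_\beta>r_\alpha$. Thus, for $a\in\cB$ and a monomial $m$ of ghost number $p$,
\begin{equation}\label{eq: leading term}
D(ma)\equiv(-1)^{|m|}\,m\,\delta a\mod\cF^{p+1}.
\end{equation}

\subsection{The Koszul complex}
The complex $(\cB_k,\delta)$ lies in degrees at most $k$, and
\begin{equation}\label{eq: top degree}
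\cB^k_k=\X^k(M),\qquad\delta\cB^{k-1}_k=\cJ\cap\X^k(M).
\end{equation}
Let $\overline\cB$ be the quotient of $\cB$ by the ideal generated by $I$ and $U$, so that
$$\overline\cB{}^p_k=\big(\X^p(M)/I\X^p(M)\big)\otimes\Sym^{k-p}(\g),\qquad0\leq p\leq k.$$
Each $\X^p(M)$ is a projective $C^\infty(M)$-module and $T$ resolves $C^\infty(M)/I$. Filtering by multivector degree, we see that
\begin{equation}\label{eq: quasi-iso}
\cB_k\longrightarrow\overline\cB_k\quad\text{is a quasi-isomorphism.}
\end{equation}

Over Noetherian rings, statements like the next one are classical; part (ii) is a form of the de Rham-Saito lemma (\cite{Saito}). Our rings are not Noetherian, so we give a proof.

\begin{proposition}\label{prop: Koszul}
Assume that $(\psi,J)$ has depth at least $d$.
\begin{enumerate}[(i)]
\item $H^p(\cB_k,\delta)=0$ for $p<\min(k,d)$.
\item If $k<d$ and $P\in\X^k(M)$ satisfies $\Psi\wedge P\in I\X^\bullet(M)$, then $P\in\cJ$.
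\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq: top degree} and \eqref{eq: quasi-iso}, both statements assert that certain elements of $\overline\cB_k$ are exact. The differential is $C^\infty(M)$-linear and $I$ is finitely generated, so by partitions of unity it suffices to check this on germs at each $x\in C$. Let $L$ be the complex of germs. It consists of free $\cO_x$-modules in degrees $0,\dots,k$.

Let $R$ be an $\cO_x$-algebra with $\Delta_xR=R$. The maximal minors of $\psi:R\otimes\g\to R^{\dim M}$ generate the unit ideal, so this map is split injective, with some complement $N$. Then $R\otimes L$ is the weight $k$ part of $(\Sym\g\otimes\bigwedge\g)\otimes\bigwedge N$, where the first factor is the polynomial de Rham complex of $\g^*$. Hence the cohomology of $R\otimes L$ is $\bigwedge^kN$, placed in degree $k$. Since $\Psi\wedge\cdot$ is injective on $\bigwedge^kN$, the multivector $P$ in (ii) is exact in $R\otimes L$. If $\Psi(x)\neq0$, we take $R=\cO_x$ and are done.

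Otherwise, choose a regular sequence $f_1,\dots,f_d$ in $\Delta_x$, and consider the \v Cech complex
$$\check C\coloneqq\bigotimes_{j=1}^d\big(\cO_x\to\cO_x[f_j^{-1}]\big).$$
It is the direct limit of the Koszul cochain complexes of the regular sequences $f_1^r,\dots,f_d^r$, so it has no cohomology in degrees below $d$ (\cite[Thms.~16.1 and 16.5]{Matsumura}). The same is then true of $\check C\otimes L$. The exact sequence $0\to\check C^{\geq1}\otimes L\to\check C\otimes L\to L\to0$ gives injections
$$H^p(L)\hookrightarrow H^{p+1}(\check C^{\geq1}\otimes L),\qquad p<d.$$
By the previous paragraph, $\check C^q\otimes L$ has cohomology only in total degree $k+q$ when $q\geq1$. So the target vanishes for $p<k$, which proves (i). For $p=k$ the target embeds in $\bigoplus_jH^k(L[f_j^{-1}])$, and the composite map is localization. It kills the class of $P$, which proves (ii).
\end{proof}

Suppose now that $0$ is a regular value and that the action on $C$ comes from a proper action of a connected group. By the slice theorem, the differentials of the functions in $\cR$ span $\Ann\cD$ at each point of the principal stratum, which is dense in $C$. Hence, for $P\in\X^k(M)$,
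\begin{equation}\label{eq: test}
P(df_1,\dots,df_k)|_C=0\ \text{ for all }f_j\in\cR\quad\Longrightarrow\quad(\Psi\wedge P)|_C=0.
\end{equation}

\begin{corollary}\label{cor: compatible}
In this situation, if the depth is at least three, every compatible Poisson structure is reducible. In particular, regular and compatible data satisfy the hypotheses of Theorem \ref{thm: main}, with $\cK=\cK_{\g,\h}$.
\end{corollary}

\begin{proof}
Compatibility gives $\pi(dh,df)|_C=0$ for $h\in I$ and $f\in\cR$. For $f,g\in\cR$ we have $\psi_if,\psi_ig\in I$ and $\pi(df,dg)\in\cR$, so each term on the right of
$$(\mathcal L_{\psi_i}\pi)(df,dg)=\psi_i\big(\pi(df,dg)\big)-\pi(d\psi_if,dg)-\pi(df,d\psi_ig)$$
vanishes on $C$. By \eqref{eq: test} and Proposition \ref{prop: Koszul}(ii), $\{\pi,h\}$ and $\{\pi,\psi_i\}$ lie in $\cJ$.
\end{proof}

\subsection{BRST cohomology in low degrees}
The following lemma replaces the vanishing of the BRST cohomology at negative total ghost number used in \cite{Carvalho}.

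\begin{lemma}\label{lem: solve}
Assume that the depth is at least $d$, and let $z\in\cA^n_k\cap\cF^p$ satisfy $Dz=0$. Suppose that either
\begin{enumerate}[(i)]
\item $n-p<\min(k,d)$, or
\item $n-p=\min(k,d)$, and the coefficients in $z$ of the monomials of ghost number $p$ are $\delta$-exact.
\end{enumerate}
Then $z=Dy$ for some $y\in\cA^{n-1}_k\cap\cF^p$.
\end{lemma}

\begin{proof}
A monomial of ghost number $p$ and weight $w$ has degree $p+w$. Its coefficient in $z$ therefore lies in $\cB^{n-p-w}_{k-w}$, and it is $\delta$-closed by \eqref{eq: leading term}. It is $\delta$-exact, by Proposition \ref{prop: Koszul}(i) in case (i) and by assumption in case (ii). Choosing primitives, we find $y_p$ of ghost number $p$ with $z-Dy_p\in\cF^{p+1}$. This cocycle satisfies (i) with $p+1$ in place of $p$. We iterate and set $y=\sum_{q\geq p}y_q$.
\end{proof}

\section{The homotopy structure of singular reduction}\label{section: homotopy}

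In this section, we solve the master equation and classify its solutions. We then treat abelian actions of arbitrary depth.

\subsection{Extended BRST charges}
An \emph{extended BRST charge} is a series
$$S=Q+S_2+S_3+\cdots,\qquad S_k\in\cA^2_k,$$
with $\{S,S\}=0$. In weight $k\geq2$, this equation reads
\begin{equation}\label{eq: master}
DS_k+O_k=0,\qquad O_k\coloneqq\frac12\sum_{\substack{i+j=k+1\\ i,j\geq2}}\{S_i,S_j\}\in\cA^3_k.
\end{equation}
If $S'=Q+S_2+\dots+S_{k-1}$ satisfies \eqref{eq: master} in weights below $k$, then the weight $k$ part of $\{S',\{S',S'\}\}=0$ says that $DO_k=0$.

By Voronov's theorem (\cite{Voronov}), the derived brackets
$$\{f_1,\dots,f_k\}_k\coloneqq\pm\{\dots\{S_k,f_1\},\dots,f_k\},\qquad f_j\in\cK,$$
of an extended charge form, together with $\partial$, a homotopy Poisson structure on $\cK$. We fix conventions so that the derived bracket of a bivector $\pi$ is $\pi(df,dg)$. When $U$ is finite dimensional, $\cA_k$ is the space of all $k$-ary multiderivations of $\cK$, so every homotopy Poisson structure with differential $\partial$ arises in this way (\cite{CF}).

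By \eqref{eq: top degree}, the part of $S_2$ of ghost number zero is a bivector $\pi_S\in\X^2(M)$. We say that $S$ \emph{extends} $\pi_S$. Two charges are \emph{gauge equivalent} if they are related by an automorphism $\exp\{y,\cdot\}$ with $y\in\prod_{k\geq2}\cA^1_k$.

\begin{lemma}\label{lem: leading}
The bivector $\pi_S$ is reducible and weak Poisson, and its class modulo $\cJ$ is gauge invariant. Under \eqref{eq: H0}, the bracket $\{\cdot,\cdot\}_2$ induces the reduced bracket of $\pi_S$.
\end{lemma}

\begin{proof}
For any bivector $\pi$ we have
\begin{equation}\label{eq: D pi}
D\pi\equiv\sum\pm c^i\{\psi_i,\pi\}+\sum_{r_\alpha=1}\pm\gamma^\alpha\{J^*\eta_\alpha,\pi\}\mod\cF^2.
\end{equation}
For $\pi=\pi_S$, the equation $DS_2=0$ and \eqref{eq: leading term} show that these coefficients are $\delta$-exact, that is, they lie in $\cJ$. So $\pi_S$ is reducible. By \eqref{eq: ghost ideal}, $O_3\equiv\frac12\{\pi_S,\pi_S\}$ modulo $\cF^1$, and \eqref{eq: master} shows that this trivector is $\delta$-exact. A gauge transformation changes $S_2$ by a $D$-exact term, hence changes $\pi_S$ by an element of $\cJ$. Finally, elements $f,g\in\cK^0$ are congruent modulo $\cF^1$ to functions $f_0,g_0\in C^\infty(M)$, and \eqref{eq: ghost ideal} gives $\{f,g\}_2\equiv\pi_S(df_0,dg_0)$ modulo $\cF^1$.
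\end{proof}

\subsection{Existence and uniqueness}
Theorem \ref{thm: main} follows from Lemma \ref{lem: leading} and the next result.

\begin{theorem}\label{thm: charges}
Assume that $(\psi,J)$ has depth at least three.
\begin{enumerate}[(i)]
\item Every reducible Poisson structure $\pi$ is extended by a charge $S$, which can be chosen with $S_k\in\cF^1$ for all $k\geq3$.
\item If the depth is at least four, every reducible weak Poisson structure $\pi$ is extended by a charge.
\item Two extended charges $S,S'$ are gauge equivalent if and only if $\pi_S-\pi_{S'}\in\cJ$.
\end{enumerate}
In particular, in depth at least four, gauge classes of extended charges are in bijection with the self-commuting elements of degree two of $N(\cJ)/\cJ$.
\end{theorem}

\begin{proof}
\textit{Step 1 (The binary bracket).} Let $\pi$ be reducible. The cocycle $D\pi$ lies in $\cA^3_2\cap\cF^1$, and its coefficients of ghost number one are $\delta$-exact by \eqref{eq: D pi} and \eqref{eq: top degree}. Lemma \ref{lem: solve}(ii), with $(n,k,p)=(3,2,1)$, gives $y\in\cA^2_2\cap\cF^1$ with $Dy=D\pi$. Set $S_2\coloneqq\pi-y$.

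\textit{Step 2 (Poisson structures).} Assume $\{\pi,\pi\}=0$, and let $k\geq3$. Suppose that $S_2,\dots,S_{k-1}$ solve \eqref{eq: master}, and that $S_2-\pi,S_3,\dots,S_{k-1}$ lie in $\cF^1$. By \eqref{eq: ghost ideal} and $\{\pi,\pi\}=0$, the cocycle $O_k$ lies in $\cF^1$. Lemma \ref{lem: solve}(i) applies with $n=3$ and $p=1$, because $2<\min(k,3)$. It gives $S_k\in\cF^1$ with $DS_k=-O_k$. This proves (i) by induction.

\textit{Step 3 (Weak Poisson structures).} Assume $\{\pi,\pi\}\in\cJ$ and depth at least four, and take $n=3$, $p=0$. The part of $O_3$ of ghost number zero is $\frac12\{\pi,\pi\}$, which is $\delta$-exact. So $O_3$ is exact by Lemma \ref{lem: solve}(ii). For $k\geq4$, the cocycle $O_k$ is exact by Lemma \ref{lem: solve}(i), because $3<\min(k,4)$. This proves (ii).

\textit{Step 4 (Uniqueness).} One implication of (iii) is in Lemma \ref{lem: leading}. For the other, let $\pi_S-\pi_{S'}\in\cJ$, and suppose that $S$ and $S'$ agree in weights below $k$. Then $S_k-S'_k$ is a cocycle. We apply Lemma \ref{lem: solve} with $n=2$ and $p=0$, using case (ii) if $k=2$ and case (i) if $k\geq3$. This gives $S_k-S'_k=Dy_k$ with $y_k\in\cA^1_k$. The operator $\{y_k,\cdot\}$ raises the weight by $k-1$ and sends $Q$ to $-Dy_k$. Hence $\exp\{y_k,\cdot\}S$ agrees with $S'$ in weights up to $k$. The successive transformations converge weight by weight, and their composite is a gauge transformation by the Baker-Campbell-Hausdorff formula.
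\end{proof}

\begin{remark}\label{rem: Malgrange}
Take $\g=\bR$, $\h=0$ and $\pi$ symplectic, and write $\psi_1=\pi^\sharp\alpha$. Reducibility means that $d\alpha=\alpha\wedge\beta$ for some $\beta$. A charge as in (i) amounts to a formal integrable form $db+\alpha+b\alpha_1+b^2\alpha_2+\cdots$, that is, a Godbillon-Vey sequence. In this case Step 2 is the formal part of the argument in \cite{M1}. For regular foliations, a canonical homotopy Poisson structure on the foliated de Rham complex appears in \cite[Prop.~8.6]{CZ2}.
\end{remark}

\begin{remark}\label{rem: algebroid}
Let $\h=0$. The proofs of Proposition \ref{prop: Koszul}, Lemma \ref{lem: solve} and Theorem \ref{thm: charges} use only that $\X^\bullet(M)$ is the Gerstenhaber algebra of a Lie algebroid. They apply verbatim to a Lie algebra morphism $\g\to\Gamma(\cE)$, for any Lie algebroid $\cE$, with $\Gamma(\bigwedge^\bullet\cE)$ in place of $\X^\bullet(M)$ and with the depth computed in a local frame of $\cE$.
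\end{remark}

\subsection{The case of abelian actions}
We now prove Theorem \ref{thm: abelian}. Let $\cA_C$ be the degree one BFV algebra of the action on $C$, with no constraints. In Steps 1 to 3 we construct an extended charge in $\cA_C$ inducing the reduced bracket, and in Step 4 we lift it to $M$.

For the first three steps we may treat the components of $C$ separately, so let $C$ be connected. Since $\g$ is abelian, a charge for a complement of the kernel of the action is also a charge for $\g$. So we may divide by the kernel and assume that the action on $C$ is effective.

\smallskip
\textit{Step 1 (Local form).} By the slice theorem, each $x\in C$ is the centre of a product of discs in $\bR^a\times\bR^e\times\bC^m$ in which a complement of the isotropy algebra $\g_x$ acts by the translations of $\bR^a$, and $u\in\g_x$ acts by $\sum_j\lambda_j(u)V_j$. Here $V_j$ is the rotation field of the $j$th complex coordinate $z_j$, and we write $E_j$ for its Euler field. The weights $\lambda_j$ span $\g_x^*$, because the action preserves a metric, and a Killing field that vanishes on an open set is zero.

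Order the weights so that $\lambda_1,\dots,\lambda_l$ are those which do not lie in the span of the other $m-1$ weights. For $j\leq l$ there is $u_j\in\g_x$ with $\psi(u_j)=V_j$, and
$$\g_x=\langle u_1,\dots,u_l\rangle\oplus\g',\qquad\g'\coloneqq\ker\lambda_1\cap\dots\cap\ker\lambda_l.$$
By the choice of $l$, every nonzero $u\in\g'\otimes\bC$ has $\lambda_j(u)\neq0$ for at least two indices $j>l$.

\smallskip
\textit{Step 2 (Raising the depth).} For $u\in\g$ and a codimension two component $N$ of the zero set of $\psi(u)$ in $C$, let $I_N$ be the sheaf of ideals generated by the local $\psi(u)$-invariant functions vanishing on $N$. In the chart above, such an $N$ is one of the sets $\{z_j=0\}$ with $j\leq l$, and $I_N=(|z_j|^2)$. The vector fields preserving all the $I_N$ are closed under the bracket. In the chart they are freely generated by $E_j,V_j$, for $j\leq l$, and the coordinate fields of the remaining variables. So they are the sections of a Lie algebroid $\cE\to C$ whose anchor is invertible on a dense open set. This is an elliptic tangent bundle in the sense of \cite{CKW}.

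The action lifts to $\g\to\Gamma(\cE)$. In our frame, the coefficients of $\Psi$ are the maximal minors of the linear action of $\g'$ on $\bC^{m-l}$. By Step 1, their complex zero set lies in the union of the subspaces $z_i=\bar z_i=z_j=\bar z_j=0$, $i\neq j$. As in Remark \ref{rem: analytic}, the lifted action has depth at least four.

\smallskip
\textit{Step 3 (A charge on $C$).} Let $\sigma_0\in\X^2(C)$ be the image of $\pi$ under a projection $TM|_C\to TC$. By compatibility, $\pi$ pairs $\Ann TC$ trivially with $\Ann\cD$. Hence
\begin{equation}\label{eq: sigma}
\sigma_0(df,dg)=\{f,g\}_{red},\qquad f,g\in C^\infty(C)^G.
\end{equation}
In a chart, average $\sigma_0$ over the torus generated by $V_1,\dots,V_l$, and then delete its terms in $\partial_{z_j}\wedge\partial_{\bar z_j}$ for $j\leq l$. Both operations preserve \eqref{eq: sigma}: the first because $\{f,g\}_{red}$ is invariant, the second because invariant functions depend on $z_j$ only through $|z_j|$.

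The coefficient of a remaining term containing $\partial_{z_j}$, $j\leq l$, transforms under $V_j$ like $z_j$. It is therefore a smooth multiple of $z_j$, by Whitney's theorem on even and odd functions (\cite{Whitney}). The same holds for $\bar z_j$, and the divisions for different $j$ can be done in succession. Since $2z_j\partial_{z_j}=E_j-iV_j$, we have found a local section of $\bigwedge^2\cE$ satisfying \eqref{eq: sigma}. A partition of unity gives a global one, $\sigma$.

By \eqref{eq: sigma}, the multivectors $\{\psi_i,\sigma\}$ and $\{\sigma,\sigma\}$ vanish on differentials of invariant functions. By \eqref{eq: test}, their products with $\Psi$ vanish in $\bigwedge^\bullet TC$, and hence in $\bigwedge^\bullet\cE$. We now use Remark \ref{rem: algebroid}. Proposition \ref{prop: Koszul}(ii), with $d=4$, shows that $\sigma$ is reducible and weak Poisson in $\Gamma(\bigwedge^\bullet\cE)$, and Theorem \ref{thm: charges}(ii) extends it to a charge. Applying the anchor, we obtain an extended charge $S^C$ in $\cA_C$ whose bivector satisfies \eqref{eq: sigma}.

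\smallskip
\textit{Step 4 (From $C$ to $M$).} Here $U=\h[1]$. Let $\cI\subset\cA$ be the ideal generated by $I$ and the $\eta_\alpha$. Then $\cA/\cI=\Gamma(\bigwedge^\bullet TM|_C)[b,c,\gamma]$ contains $\cA_C=\X^\bullet(C)[b,c]$. The preimage $\cA'$ of $\cA_C$ consists of the multivector fields tangent to the graded submanifold $\{J=\eta=0\}$. So restriction gives an exact sequence of graded Lie algebras
$$0\to\cI\to\cA'\to\cA_C\to0,$$
and $Q\in\cA'$ restricts to the BRST charge of $C$. The kernel of \eqref{eq: quasi-iso} is $\delta$-acyclic. By \eqref{eq: leading term} and induction on the ghost number, $(\cI,D)$ is acyclic.

Suppose that $S^C_2,\dots,S^C_{k-1}$ have been lifted to solutions of \eqref{eq: master} in $\cA'$, and choose any lift $\widetilde S_k$ of $S^C_k$. Then $D\widetilde S_k+O_k$ is a cocycle in $\cI$, so it equals $Dy$ with $y\in\cI$, and we set $S_k\coloneqq\widetilde S_k-y$. This produces an extended charge $S$ such that $\pi_S$ restricts along $C$ to the bivector of $S^C$. Lemma \ref{lem: leading} and \eqref{eq: sigma} complete the proof of Theorem \ref{thm: abelian}. \qed

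\section{Obstructions}\label{section: obstructions}

In this section, we prove Theorem \ref{thm: sharp}.

\subsection{Charges as formal Poisson structures}\label{subsection: formal}
Let $\h=0$. Reading $c^i$ as $\pm\partial/\partial b_i$ identifies the weight completion of $\cA$ with the multivector fields on the formal neighbourhood of $M$ in $M\times\g^*$ (\cite{CF}). An extended charge $S$ becomes a Poisson bracket $\{\cdot,\cdot\}_S$ on $C^\infty(M)[[b]]$. Write $b_u$ for the linear function given by $u\in\g$. Counting weights, we find, for $f,g\in C^\infty(M)$,
\begin{equation}\label{eq: formal brackets}
\begin{gathered}
\{f,g\}_S\equiv\pi_S(df,dg),\qquad\{b_u,f\}_S\equiv\pm\psi(u)f\mod(b),\\
\{b_u,b_{u'}\}_S\equiv\pm b_{[u,u']}\mod(b)^2.
\end{gathered}
\end{equation}
Gauge transformations become formal diffeomorphisms fixing $M$ pointwise.

We will take Taylor series at a point and use the following formal version of the equivariant splitting theorem (cf.~\cite{Weinstein, MZ}).

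\begin{lemma}\label{lem: splitting}
Let $\cO$ be a ring of real formal power series in finitely many variables, with maximal ideal $\m$ and a Poisson bracket. Let $X$ be a Poisson derivation that preserves $\m$ and acts semisimply on each $\cO/\m^r$. Let $E$ and $E_0$ be its image and kernel in $\m/\m^2$. If the form $\omega(f,g)\coloneqq\{f,g\}(0)$ is nondegenerate on $E$, then $X=\{H,\cdot\}$ for some $H\in\m^2$ whose quadratic part lies in $\Sym^2E$.
\end{lemma}

\begin{proof}
The form $\omega$ is $X$-invariant, so $\omega(E,E_0)=0$. Lift bases of $E$ and $E_0$ equivariantly to coordinates $x_i$ and $y_a$. The lowest order part of $\{x_i,\cdot\}$ is $\nabla_i\coloneqq\sum_j\omega_{ij}\partial/\partial x_j$.

Suppose that $\{x_i,x_j\}\equiv\omega_{ij}+e_{ij}$ modulo $\m^{r+1}$, with $e_{ij}$ homogeneous of degree $r\geq1$. The Jacobi identity gives $\nabla_ie_{jk}+\nabla_je_{ki}+\nabla_ke_{ij}=0$. By the Poincar\'e lemma, $e_{ij}=\nabla_ia_j-\nabla_ja_i$ with $a_i$ homogeneous of degree $r+1$, and by semisimplicity the map $x_i\mapsto a_i$ can be chosen equivariant. Replacing $x_i$ by $x_i-a_i$ increases $r$. In the limit, $\{x_i,x_j\}=\omega_{ij}$.

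Similarly, if $\{x_i,y_a\}\equiv e_i$ modulo $\m^{r+1}$ with $e_i$ of degree $r$, then $\nabla_ie_j=\nabla_je_i$. So $e_i=\nabla_ia'$ with $a'$ invariant, and we replace $y_a$ by $y_a-a'$. In the limit, $\{x_i,y_a\}=0$. Now $X$ kills the $y_a$ and acts on the $x_i$ by an element of $\mathfrak{sp}(E)$. We take for $H$ its quadratic hamiltonian in the $x_i$.
\end{proof}

\subsection{An action of a compact group}
We prove Theorem \ref{thm: sharp}(a). Steps 1 to 3 construct the example, and Steps 4 to 6 show that it has no homological model.

Let $W$ be the space of complex $2\times2$ matrices $A$, and let $\Lambda$ be the Poisson bivector of the symplectic form $\operatorname{Im}\tr(A^*A')$. Set
$$M\coloneqq W\times Z,\qquad Z\coloneqq\bC\times(-\tfrac18,\tfrac18)\times(\bR/2\pi\mathbb Z)\times\bR\ni(t,v,w,z).$$
The group $G=U(2)\times S^1$ acts by left multiplication on $A$ and by translation of $w$. The action is free wherever $\rho\coloneqq|\det A|^2$ is nonzero. After complexification, $u\in\mathfrak{gl}_2(\bC)$ acts on pairs $(A,A')$ by $(uA,-A'u)$, and a nonzero stabilizer forces $\det A=\det A'=0$. So the depth is at least two. By Theorem \ref{thm: main} and what follows, it is exactly two.

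For a hermitian matrix $K$, let $\mu_K\coloneqq\tr(A^*AK)$. On $\{\rho\neq0\}$, the differentials of the invariant functions $\mu_K,t,v,z$ span $\Ann\cD$. On the same set, $dw$ and the components of the skew-hermitian part of $dA\,A^{-1}$ give $1$-forms $\theta^i$ with $\theta^i(\psi_j)=\delta^i_j$, and $\rho\theta^i$ extends smoothly to $M$. A $k$-vector $P$ that vanishes on $\Ann\cD$ is killed by the $k$th exterior power of the projection $1-\sum\psi_i\otimes\theta^i$. Expanding this identity, we get
\begin{equation}\label{eq: rho}
P\in\X^k(M)\text{ vanishes on differentials of invariant functions}\quad\Longrightarrow\quad\rho^kP\in\cJ.
\end{equation}
The same holds for the action of $U(2)$ on $W$.

\smallskip
\textit{Step 1 (A vector field on $W$).} Let $\chi$ be a compactly supported smooth function of $|A|^2=\tr(A^*A)$ that equals $1$ near $0$. Denoting the adjugate matrix by $\operatorname{adj}$, define the complete $U(2)$-invariant vector field
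$$Y(A)\coloneqq\chi\,\rho^3\,A\operatorname{adj}(A^*A).$$
It satisfies
\begin{equation}\label{eq: Y mu}
Y\mu_K=2\chi\rho^4\tr K.
\end{equation}
Up to a constant, the $\mu_K$ are the hamiltonians of right multiplication by $U(2)$. Hence they Poisson commute with $\chi\rho^4$, and $\Lambda(d\mu_K,d\mu_{K'})$ is a constant multiple of $\mu_{i[K,K']}$. Commutators are traceless, so \eqref{eq: Y mu} gives $(\mathcal L_Y\Lambda)(d\mu_K,d\mu_{K'})=0$. Moreover, $\mathcal L_Y\Lambda$ is divisible by $\rho^2$. By \eqref{eq: rho}, $\mathcal L_Y\Lambda=\sum\psi_i\wedge Y^i$ for some vector fields $Y^i$ on $W$.

The flow $\Phi_s$ of $Y$ preserves the $\psi_i$. Therefore
\begin{equation}\label{eq: flow}
(\Phi_s)_*\Lambda=\Lambda-\sum\psi_i\wedge\int_0^s(\Phi_r)_*Y^i\,dr.
\end{equation}

\smallskip
\textit{Step 2 (A vector field on $Z$).} Write $te^{-iw}=\tau_1+i\tau_2$, and define
$$\phi\coloneqq\tau_1+v(\tau_1\cos3w-3\tau_2\sin3w),\qquad
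\Xi\coloneqq|t|^2\partial_v+\frac{4\tau_2(\tau_2\sin3w-\tau_1\cos3w)}{1-8v\cos3w}\,\partial_w.$$
Using $\partial_w\tau_1=\tau_2$, $\partial_w\tau_2=-\tau_1$ and $t^3=(\tau_1+i\tau_2)^3e^{3iw}$, one finds
$$\partial_w\phi=\tau_2(1-8v\cos3w),\qquad\re(t^3)-|t|^2\partial_v\phi=4\tau_2^2(\tau_2\sin3w-\tau_1\cos3w).$$
Hence $\Xi\phi=\re(t^3)$.

\smallskip
\textit{Step 3 (The Poisson structure).} Since $[\Xi,\partial_z]=0$, the bivector $\Lambda+\Xi\wedge\partial_z$ is Poisson. Let $\pi$ be its image under the diffeomorphism $(A,p)\mapsto(\Phi_{\phi(p)}A,p)$ of $W\times Z$:
$$\pi=(\Phi_\phi)_*\Lambda+\big(\Xi+\re(t^3)Y\big)\wedge\partial_z.$$
By \eqref{eq: flow}, and because $\partial_w\in\cJ$, the Poisson structure $\pi$ is congruent modulo $\cJ$ to the $G$-invariant bivector
$$\overline\pi\coloneqq\Lambda+\big(|t|^2\partial_v+\re(t^3)Y\big)\wedge\partial_z.$$
So $\pi$ is reducible, hence also compatible, and its reduced bracket is given by $\overline\pi$.

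\smallskip
\textit{Step 4 (The bivector at a fixed point of $U(2)$).} Suppose that some homotopy Poisson structure on $(\cK_{\g,0},\partial)$ induces the reduced bracket, and let $S$ be its charge. By Lemma \ref{lem: leading},
\begin{equation}\label{eq: agree}
(\pi_S-\overline\pi)(df,dg)=0,\qquad f,g\in C^\infty(M)^G.
\end{equation}
Let $o\in M$ be the point where all coordinates vanish. Let $B$ be the restriction of $(\pi_S-\overline\pi)(o)$ to $W^*$, viewed as a skew form on $W$ through the euclidean metric. The gradient of $\mu_K$ is $2AK$, so the quadratic part of \eqref{eq: agree} at $o$ gives
$$B(AK,AK')=0\qquad\text{for all }A\in W\text{ and all hermitian }K,K'.$$
Write $A=(a_1,a_2)$ in columns. Among the $AK$ are $(a_1,0)$, $(0,a_2)$ and $(a_2,a_1)$. Pairing the first two shows that the two column spaces are $B$-orthogonal. Pairing each of them with the third then shows that $B$ vanishes on each column space. So $B=0$, that is, $\pi_S(o)$ restricts to $\Lambda$ on $W^*$.

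\smallskip
\textit{Step 5 (A formal moment map).} Let $\cO$ be the ring of formal power series in $b$ and in the coordinates of $M$ at $o$, with the bracket $\{\cdot,\cdot\}_S$. Let $u_0$ span the centre of $\mathfrak u(2)$, so that $V\coloneqq\psi(u_0)$ generates the scalar rotations of $W$. By \eqref{eq: formal brackets}, the Poisson derivation $X'\coloneqq\pm\{b_{u_0},\cdot\}_S$ preserves $\m$ and $(b)$, induces $V$ on $\cO/(b)$, and kills the classes of the $b_i$ in $\m/\m^2$.

Let $X$ be the semisimple part of $X'$, taken on each $\cO/\m^r$. A bilinear map of finite dimensional spaces that is equivariant for $X'$ is also equivariant for $X$. Applying this to the product, and to the bracket $\cO/\m^{r+1}\times\cO/\m^{r+1}\to\cO/\m^r$, we see that $X$ is a Poisson derivation. It preserves $(b)$ and induces $V$ on $\cO/(b)$, since $V$ is already semisimple.

The image $E$ of $X$ in $\m/\m^2$ projects isomorphically onto $W^*$ modulo the $b_i$. At $o$, the $b_i$ commute with each other and with $W^*$, by \eqref{eq: formal brackets}. By Step 4, the projection therefore identifies $\omega|_E$ with $\Lambda$, which is nondegenerate. Lemma \ref{lem: splitting} gives $X=\{H,\cdot\}_S$. The quadratic part of $h\coloneqq H|_{b=0}$ is the hamiltonian of $V$ on $(W,\Lambda)$, so
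\begin{equation}\label{eq: h}
h=\kappa|A|^2+(\text{terms of order}\geq3),\qquad\kappa\neq0.
\end{equation}
Since $X$ preserves $(b)$, we have $\{H,b_i\}_S\in(b)$, which by \eqref{eq: formal brackets} means that $\psi_ih=0$ for all $i$. Since $Vz=0$, we have $\{H,z\}_S\in(b)$. As $z$ is invariant, this means that $\pi_S(dh,dz)=0$.

\smallskip
\textit{Step 6 (The contradiction).} By \eqref{eq: agree} and \eqref{eq: rho}, the vector field $\rho\,(\pi_S-\overline\pi)(\cdot,dz)$ is a combination of the $\psi_i$, so it kills $h$. Formal power series form a domain, so we may cancel $\rho$. We conclude that $\overline\pi(dh,dz)=0$, that is,
$$|t|^2\,\partial_vh+\re(t^3)\,Yh=0.$$
Let $h_j$ be the part of $h$ of degree $j$ in $t,\bar t$. In degree three, the equation reads
$$|t|^2\,\partial_vh_1+\re(t^3)\,Yh_0=0.$$
The polynomial $|t|^2$ does not divide $\re(t^3)$, so $Yh_0=0$. But the Taylor series of $Y$ is homogeneous, so by \eqref{eq: Y mu} and \eqref{eq: h} the lowest order term of $Yh_0$ is $4\kappa\rho^4\neq0$. This contradiction proves Theorem \ref{thm: sharp}(a). \qed

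\subsection{A weak Poisson structure in depth three}
We prove Theorem \ref{thm: sharp}(b). On $\bR^3$, put $s\coloneqq\frac12(x^2+y^2)$, $E\coloneqq x\partial_x+y\partial_y$ and $g\coloneqq z^2-s^6$. Take $\h=0$, let $\g=\bR$ act by
$$V\coloneqq x\partial_y-y\partial_x+s^2E+(g+6s^2z)\partial_z,$$
and consider the bivector
$$\pi\coloneqq\partial_x\wedge\partial_y+3sz\,E\wedge\partial_z.$$
The coefficients of $V$ generate the ideal $(x,y,z^2)$, so the depth is three. One computes
$$V\wedge\pi=g\,\partial_x\wedge\partial_y\wedge\partial_z,\qquad Vg=(2z+12s^2)\,g=(\operatorname{div}V)\,g.$$
Hence $V\wedge\mathcal L_V\pi=\mathcal L_V(V\wedge\pi)=0$, and $\pi$ is reducible by Proposition \ref{prop: Koszul}(ii). The trivector $\{\pi,\pi\}$ vanishes on $\{x=y=0\}$, so it lies in $\cJ$, and $\pi$ is weak Poisson.

Suppose that a charge $S$ extends $\pi$. By \eqref{eq: formal brackets}, it defines a Poisson structure on $\bR[[x,y,z,b]]$ whose value at the origin is $\partial_x\wedge\partial_y$ and whose Pfaffian is $\pm g$ modulo $b$. By the formal splitting theorem (\cite{Weinstein}, or the proof of Lemma \ref{lem: splitting} with the equivariance omitted), it equals
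$$\partial_{x'}\wedge\partial_{y'}+\varepsilon\,\partial_{z'}\wedge\partial_{b'}$$
in coordinates that agree with $x,y,z,b$ to first order. The series $\varepsilon$ is a unit times the Pfaffian, and it divides $\{b,z'\}_S$. So $\zeta\coloneqq z'|_{b=0}$ has linear part $z$ and satisfies $V\zeta\in(g)$.

The surfaces $z=\pm s^3$ are invariant under $V$, since $V(z\mp s^3)=(z\mp s^3)(z\pm s^3+6s^2)$. On each of them, $\zeta$ restricts to a formal first integral of $x\partial_y-y\partial_x+s^2E$. Such a first integral is constant. Indeed, its lowest nonconstant term would be rotation invariant, whereas its average over rotations is killed by $s^2E$ and so is constant. Hence $\zeta$ vanishes on both surfaces, and is divisible by $g$. This is impossible, because $g$ has no linear part. \qed

\subsection{Inequivalent extensions in depth two}
For Theorem \ref{thm: sharp}(c), let $S^1$ rotate $\bR^2$, with $\h=0$. Both $Q$ and $Q+b\,\partial_x\wedge\partial_y$ are charges extending $\pi=0$. As in $\S$\ref{subsection: formal}, they define linear Poisson structures in the variables $x,y,b$. The first belongs to a solvable Lie algebra and the second to a simple one. So no formal diffeomorphism fixing the origin relates them. \qed

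\subsection{Constraints with a non-acyclic Koszul complex}
For Theorem \ref{thm: sharp}(d), take
$$\g=0,\qquad M=\bR^2,\qquad\pi=y\,\partial_x\wedge\partial_y,\qquad J=(x^2,xy,y^2).$$
Then $I=\m^2$, for $\m$ the ideal of the origin. The bivector $\pi$ is reducible and the depth is infinite. Let $\eta_1,\eta_2,\eta_3$ be the generators of $\cK_{0,\h}$, and suppose that a homotopy Poisson structure on $(\cK_{0,\h},\partial)$ induces the reduced bracket. Then $\{x,y\}_2\equiv y$ modulo $\m^2$. Since $\partial$ is a derivation of the binary bracket,
$$\partial\{x,\eta_2\}_2\equiv xy,\qquad\partial\{y,\eta_2\}_2\equiv-y^2\mod\m^3.$$
Hence $\{x,\eta_2\}_2\equiv\eta_2$ and $\{y,\eta_2\}_2\equiv-\eta_3$ modulo $\m\,\cK_{0,\h}$. It follows that
$$\partial\{\eta_2,\eta_2\}_2=2\{xy,\eta_2\}_2\equiv2(y\eta_2-x\eta_3)\mod\m^2\,\cK_{0,\h}.$$
This is impossible, since the image of $\partial$ lies in $\m^2\,\cK_{0,\h}$. \qed

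\begin{remark}
Theorem \ref{thm: sharp} shows that the bounds of Theorem \ref{thm: main} cannot be lowered. It does not say that they are necessary for a given pair $(\psi,J)$. Hamiltonian actions, the quasi-Poisson manifolds of \cite{Merkulov} and the actions of Theorem \ref{thm: abelian} yield homotopy Poisson structures in any depth.
\end{remark}

\end{document}
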